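\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,booktabs}
\usepackage[margin=28mm]{geometry}

\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\sS}{\mathscr S}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathrm A}
\newcommand{\Sy}{\mathrm S}
\newcommand{\D}{\mathrm D}
\newcommand{\M}{\mathrm M}
\newcommand{\Gtwo}{\mathrm G_2}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GamL}{\Gamma\mathrm L}
\newcommand{\SigL}{\Sigma\mathrm L}
\newcommand{\AGamL}{\mathrm A\Gamma\mathrm L}
\newcommand{\PGamL}{\mathrm P\Gamma\mathrm L}
\newcommand{\PGamU}{\mathrm P\Gamma\mathrm U}
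\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Co}{\mathrm{Co}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Locally 2-homogeneous designs: a short proof]{A short proof of the classification of locally 2-homogeneous block designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the classification of locally $2$-homogeneous designs due to Chen, Hua, Li and Wu, and add three groups missing from their list. Symmetric and non-symmetric designs are treated together, directly from the list of $2$-homogeneous groups.
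\end{abstract}

\maketitle

\section{Introduction}

A \emph{design} $\cD=(\cP,\cB)$ consists of a set $\cP$ of $v$ points and a set $\cB$ of $b$ subsets of $\cP$ of size $k<v$, called blocks, such that every two points lie in exactly $\lambda>0$ blocks. All designs here are \emph{non-trivial}: some $k$-subset is not a block. We write $\cD(\alpha)$ for the set of blocks through a point $\alpha$, and $r$ for its size. Fisher's inequality says that $b\ge v$, or equivalently $r\ge k$, and $\cD$ is \emph{symmetric} when equality holds. A \emph{flag} is a pair $(\alpha,\beta)$ with $\alpha\in\beta\in\cB$.

Flag-transitive designs have been classified only under additional hypotheses. Examples are the work on flag-transitive linear spaces \cite{six}, Kantor's determination of the $2$-transitive symmetric designs \cite{K85}, and the classification of pairwise transitive designs by Devillers and Praeger \cite{DP}. Chen, Hua, Li and Wu \cite{CHLW1,CHLW} studied conditions on the local actions.

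\begin{definition}
Let $G\le\mathrm{Aut}(\cD)$. We call $\cD$ \emph{$G$-locally $2$-homogeneous} if, for every flag $(\alpha,\beta)$, the actions of $G_\alpha$ on $\cD(\alpha)$ and of $G_\beta$ on $\beta$ are $2$-homogeneous. If all these actions are $2$-transitive, we call $\cD$ \emph{$G$-locally $2$-transitive}.
\end{definition}

Our purpose is to give a simpler proof of their classification \cite[Theorem~1.2]{CHLW}. We state it with one correction, explained below. The designs are described in Section~\ref{sec:ex}.

\begin{theorem}\label{main}
If $\cD$ is a $G$-locally $2$-homogeneous design, then $G$ is $2$-homogeneous on points and, up to isomorphism, the pair $(\cD,G)$ falls under {\bf(1)} or {\bf(2)}.

\smallskip\noindent{\bf(1)} $G$ is locally $2$-transitive and point $2$-transitive, and the pair is one of:
\begin{itemize}
\item[\bf(1.1)] $\PG(d-1,q)$ or $\overline{\PG(d-1,q)}$, with $\PSL_d(q)\le G\le\PGamL_d(q)$;
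\item[\bf(1.2)] $\sS^\pm(2m)$, with $G=2^{2m}{:}\Symp_{2m}(2)$;
\item[\bf(1.3)] $\AG_1(d,q)$ or $\AG_{d-1}(d,q)$, with $\ASL_d(q)\le G\le\AGamL_d(q)$;
\item[\bf(1.4)] $\PG_1(d-1,q)$, $d>3$, with $\PSL_d(q)\le G\le\PGamL_d(q)$;
\item[\bf(1.5)] $U_H(q)$, with $\PSU_3(q)\le G\le\PGamU_3(q)$ and $\PGU_3(q)\le G\langle\phi^2\rangle$, where $\phi$ is induced by the Frobenius automorphism of $\FF_{q^2}$ over its prime field;
\item[\bf(1.6)] a pair in Table~\ref{t1} or Table~\ref{t2}.
\end{itemize}

\smallskip\noindent{\bf(2)} $G$ is not locally $2$-transitive, and the pair is in Table~\ref{t3}.

\smallskip\noindent Conversely, each listed pair with $\cD$ non-trivial is locally $2$-homogeneous.
\end{theorem}

\begin{table}[ht]
\footnotesize\centering
\caption{Sporadic locally $2$-transitive pairs with $b=v$}\label{t1}
\begin{tabular}{cccccccc}
\toprule
$v$&$k$&$\lambda$&$G$&$G_\alpha\cong G_\beta$&$G_{\alpha\beta}$&$\cD$&\\
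\midrule
11&5&2&$\PSL_2(11)$&$\A_5$&$\A_4$&biplane\\
11&6&3&$\PSL_2(11)$&$\A_5$&$\D_{10}$&complement of biplane\\
15&7&3&$\A_7$&$\PSL_2(7)$&$\Sy_4$&$\PG(3,2)$\\
15&8&4&$\A_7$&$\PSL_2(7)$&$7{:}3$&$\overline{\PG(3,2)}$\\
16&6&2&$2^4{:}\PSL_2(5)$&$\PSL_2(5)$&$\D_{10}$&$\sS^-(4)$&$\dagger$\\
16&6&2&$2^4{:}\PGL_2(5)$&$\PGL_2(5)$&$5{:}4$&$\sS^-(4)$&$\dagger$\\
16&6&2&$2^4{:}\A_6$&$\A_6$&$\A_5$&$\sS^-(4)$\\
16&10&6&$2^4{:}\A_6$&$\A_6$&$3^2{:}4$&$\sS^+(4)$\\
64&28&12&$2^6{:}\SigL_2(8)$&$\SigL_2(8)$&$9{:}6$&$\sS^-(6)$&$\dagger$\\
64&28&12&$2^6{:}\PSU_3(3).\cO$&$\PSU_3(3).\cO$&$3_+^{1+2}{:}8.\cO$&$\sS^-(6)$\\
176&126&90&$\HS$&$\PSU_3(5){:}2$&$5_+^{1+2}{:}8{:}2$&complement of Higman's\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\footnotesize\centering
\caption{Sporadic locally $2$-transitive pairs with $b>v$}\label{t2}
\begin{tabular}{cccccc}
\toprule
$(v,b,r,k,\lambda)$&$G$&$G_\alpha$&$G_{\alpha\beta}$&$G_\beta$&$\cD$\\
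\midrule
$(12,22,11,6,5)$&$\M_{11}$&$\PSL_2(11)$&$\A_5$&$\A_6$&Hadamard\\
$(15,35,7,3,1)$&$\A_7$&$\PSL_3(2)$&$\Sy_4$&$(\A_4\times3){:}2$&$\PG_1(3,2)$\\
$(16,20,5,4,1)$&$\AGamL_1(16)$&$\GamL_1(16)$&$3{:}4$&$2^2{:}(3{:}4)$&$\AG_1(2,4)$\\
$(16,30,15,8,7)$&$2^4{:}\A_7$&$\A_7$&$\PSL_3(2)$&$2^3{:}\PSL_3(2)$&$\AG_3(4,2)$\\
$(21,56,16,6,4)$&$\PSL_3(4).\cO$&$2^4{:}\A_5.\cO$&$\A_5.\cO$&$\A_6.\cO$&hyperovals\\
$(22,77,21,6,5)$&$\M_{22}.\cO$&$\PSL_3(4).\cO$&$2^4{:}\A_5.\cO$&$2^4{:}\A_6.\cO$&Witt\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\footnotesize\centering
\caption{The pairs that are not locally $2$-transitive}\label{t3}
\begin{tabular}{cccccc}
\toprule
$(v,b,r,k,\lambda)$&$G$&$G_\alpha$&$G_{\alpha\beta}$&$G_\beta$&$\cD$\\
\midrule
$(7,7,3,3,1)$&$7{:}3$&$3$&$1$&$3$&$\PG(2,2)$\\
$(8,14,7,4,3)$&$\AGamL_1(8)$&$\GamL_1(8)$&$3$&$\A_4$&$\AG_2(3,2)$\\
$(8,14,7,4,3)$&$\PSL_2(7)$&$7{:}3$&$3$&$\A_4$&$\AG_2(3,2)$\\
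\bottomrule
\end{tabular}
\end{table}

\noindent{\bf Remark on the tables.} Throughout, $\cO$ has order $1$ or $2$. The three rows marked $\dagger$ are absent from \cite{CHLW}. Example~\ref{ex:sp} shows that they occur, so the statement there needs this correction. The list of designs is unaffected. These groups were already known to be point $2$-transitive on these designs; see \cite[Table~1]{DP}.

\smallskip
Besides the list of $2$-homogeneous groups, the proof in \cite{CHLW} uses the classifications in \cite{K85} and \cite{six}, a reduction theorem from \cite{CHLW1}, two theorems on quasi-symmetric designs, the maximal subgroups of $\SL_2(q)$ and $\Gtwo(q)$, and computations in \textsc{Magma}. None of these is used here. Our method is to recover a block $\beta$ as a union of orbits of the flag stabilizer $G_{\alpha\beta}$. This subgroup is known as soon as the action of $G_\alpha$ on $\cD(\alpha)$ is known. Hence no search for $G_\beta$ is needed in any infinite family, and symmetric designs need no section of their own. In particular, the symplectic designs are recognized by counting the points in a union of three sets (Lemma~\ref{l:quad}), and $\PSL_2(q)$ is settled by the orbits of a cyclic group (Lemma~\ref{l:psl}).

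Several elementary steps come from \cite{CHLW} and are proved again here. They are the parameter conditions of Lemma~\ref{l:par} and their use in discarding groups, the dichotomy in Lemma~\ref{l:dich}, and the case division by the unipotent radical in Section~\ref{sec:as}, with the first divisibility conditions that it yields.

Like \cite{CHLW}, we depend on the classification of finite simple groups, through the following theorem. See \cite{K72}, \cite[Tables 7.3 and 7.4]{Cam}, and \cite[Appendix~1]{Lie} for Hering's affine list.

\begin{theorem}\label{list}
Let $X$ be a finite $2$-homogeneous group of degree $n\ge3$. Then $X$ is primitive. If $X$ is not $2$-transitive, then $n\equiv3\pmod4$ and $X\le\AGamL_1(n)$. Moreover, {\bf(A)} or {\bf(B)} holds.

\smallskip\noindent{\bf(A)} $X=V{:}X_0$ is affine, with $V=\FF_p^f$ for a prime $p$, and one of the following holds.
\begin{itemize}
\item[(A1)] $X_0\le\GamL_1(n)$.
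\item[(A2)] $X_0$ has a normal subgroup $S$ that is transitive on $V\setminus\{0\}$. Here $(S,n)$ is $(\SL_d(q),q^d)$ with $d\ge2$, $(\Symp_{2m}(q)',q^{2m})$ with $m\ge2$, $(\Gtwo(q)',q^6)$ with $q$ even, $(\A_7,2^4)$ or $(\SL_2(13),3^6)$. For $S=\SL_d(q)$, $\Symp_{2m}(2)'$, $\Gtwo(2)'$, $\A_7$, the group $X_0$ lies in $\GamL_d(q)$, $\Symp_{2m}(2)$, $\Gtwo(2)$, $\A_7$, respectively.
\item[(A3)] $n=q^2$ with $q\in\{5,7,9,11,19,23,29,59\}$, and $X_0\le\GamL_2(q)$. Modulo scalars, either $X_0$ embeds in $\Sy_4$, or $q\ge9$ and $X_0$ embeds in $\Sy_5$.
\item[(A4)] $n=3^4$, and $X_0$ has an extraspecial normal subgroup $E$ of order $2^5$ with $X_0/E\le\Sy_5$.
\end{itemize}

\smallskip\noindent{\bf(B)} $X$ is almost simple. Up to an automorphism, its socle $T$ has its usual action for one of the following pairs $(T,n)$.
\begin{itemize}
\item[(B1)] $(\PSL_d(q),\frac{q^d-1}{q-1})$ or $(\PSU_3(q),q^3+1)$, with $X\le\PGamL_d(q)$ or $X\le\PGamU_3(q)$.
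\item[(B2)] $(\A_n,n)$, $(\Sz(q),q^2+1)$ or $(\Ree(q)',q^3+1)$. In the last case $q=3$ is allowed, and then $X=\Ree(3)\cong\SigL_2(8)$.
\item[(B3)] $(\Symp_{2m}(2),2^{2m-1}\pm2^{m-1})$ with $m\ge3$, $(\M_n,n)$ with $n\in\{11,12,22,23,24\}$, $(\PSL_2(11),11)$, $(\M_{11},12)$, $(\A_7,15)$, $(\HS,176)$ or $(\Co_3,276)$. Here $X=T$ or $X=\M_{22}.2$.
\end{itemize}
\end{theorem}

We also use the standard descriptions of these groups and their point stabilizers \cite[Chapters 6 and 7]{DM}, and a few facts about small groups from \cite{ATLAS}. Each is stated where it is needed.

Section~\ref{sec:pre} contains two basic lemmas, and Section~\ref{sec:ex} checks the examples. Sections~\ref{sec:aff} and~\ref{sec:as} deal with groups of types {\bf(A)} and {\bf(B)}. Notation for group extensions follows \cite{ATLAS}, and $X^\Omega$ denotes the group induced by $X$ on a set $\Omega$.

\section{Locally 2-homogeneous designs}\label{sec:pre}

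In this section $\cD$ is a $G$-locally $2$-homogeneous design and $(\alpha,\beta)$ is a flag.

\begin{lemma}\label{l:par}
The group $G$ is flag-transitive and point $2$-homogeneous, and it is point $2$-transitive if it is locally $2$-transitive. Any two distinct intersecting blocks share the same number of points. Furthermore,
\begin{gather}
\lambda(v-1)=r(k-1),\qquad k\mid vr,\qquad 3\le k\le\min\{r,v-3\},\label{e1}\\
v<r^2,\qquad \gcd(r,v-1)>1,\label{e2}\\
r-1\mid(k-1)(\lambda-1).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Non-triviality gives $k\ge3$. So both local actions have degree at least $3$ and are primitive. Any two points lie in a block, whose stabilizer maps one to the other. Thus $G$ is transitive on points, and hence on flags. Every pair of points can now be moved into $\beta$, so $G$ inherits $2$-homogeneity or $2$-transitivity from $G_\beta^\beta$. In particular $G$ is transitive on the subsets of size $v-1$ and on those of size $v-2$, whence $k\le v-3$.

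The usual counts $\lambda(v-1)=r(k-1)$ and $bk=vr$ complete \eqref{e1}. They give $v-1\le r(r-1)$, $\lambda<r$ and $r\mid\lambda(v-1)$, and \eqref{e2} follows.

Finally, $G$ is transitive on unordered pairs of intersecting blocks, so all such pairs share the same number $c$ of points. Counting the pairs $(x,\gamma)$ with $\beta\ne\gamma\in\cD(\alpha)$ and $\alpha\ne x\in\beta\cap\gamma$ gives $(r-1)(c-1)=(k-1)(\lambda-1)$.
\end{proof}

\begin{lemma}\label{l:nor}
Let $N\trianglelefteq G_\alpha$.
\begin{itemize}
\item[(1)] Either $N$ fixes every block through $\alpha$, or $N$ is transitive on $\cD(\alpha)$. The latter holds if $N$ is transitive on $\cP\setminus\{\alpha\}$.
\item[(2)] If $N$ is nilpotent and transitive on $\cD(\alpha)$, then $N^{\cD(\alpha)}$ is elementary abelian of order $r$.
\item[(3)] If $G_\alpha$ is soluble, then $r$ is the order of a chief factor of $G_\alpha$.
\end{itemize}
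\end{lemma}

\begin{proof}
A non-trivial normal subgroup of the primitive group $G_\alpha^{\cD(\alpha)}$ is transitive, and a group that is transitive on $\cP\setminus\{\alpha\}$ cannot fix $\beta$. This gives (1). A non-trivial abelian normal subgroup of a primitive group is regular, self-centralizing and minimal normal. Apply this to the centre of $N^{\cD(\alpha)}$ for (2), and to a minimal normal subgroup of $G_\alpha^{\cD(\alpha)}$ for (3).
\end{proof}

\section{Infinite families and sporadic examples}\label{sec:ex}

We check here that the pairs in Theorem~\ref{main} have the local actions claimed. All the designs are classical.

\begin{example}\label{ex:lin}
For $d\ge3$, the designs $\PG(d-1,q)$, $\overline{\PG(d-1,q)}$ and $\PG_1(d-1,q)$ live on the projective space of $\FF_q^d$. Their blocks are the hyperplanes, the complements of hyperplanes, and the lines, respectively. Each local action of $\PSL_d(q)$ contains $\PSL_{d-1}(q)$, $\ASL_{d-1}(q)$ or $\PSL_2(q)$ in a natural action, and so is $2$-transitive.

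For $d\ge2$, the blocks of $\AG_i(d,q)$ are the cosets of the $i$-dimensional subspaces of $\FF_q^d$. If $i=1$ or $d-1$, the local actions of $\ASL_d(q)$ are natural actions of $\PSL_d(q)$ and $\AGL_i(q)$, again $2$-transitive. The design $\AG_1(d,2)$ is trivial.
\end{example}

\begin{example}\label{ex:uni}
The points of the Hermitian unital $U_H(q)$ are the $q^3+1$ isotropic points of a unitary space $\FF_{q^2}^3$. Its blocks, of size $q+1$, are cut out by the non-degenerate lines. Since $U_H(2)=\AG_1(2,3)$ and $\PGU_3(2)=\ASL_2(3)$, we assume $q\ge3$.

Let $T=\PSU_3(q)$ and $e=\gcd(3,q+1)$. We recall the following from \cite[Section~7.7]{DM}. The group $T_\alpha$ has a normal Sylow subgroup $Q$ that is regular on $\cP\setminus\{\alpha\}$. The orbits of $Q'$ on this set are the sets $\beta\setminus\{\alpha\}$ with $\beta\in\cD(\alpha)$. Both $\cD(\alpha)$ and $Q/Q'$ may be identified with $\FF_{q^2}$. Then $\PGU_3(q)_\alpha$ induces $\AGL_1(q^2)$, the group $T_\alpha$ induces the maps $x\mapsto a^ex+t$ with $a\ne0$, and $\phi$ induces the Frobenius map.

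Let $T\le G\le\PGamU_3(q)$. The action on a block contains $\PSU_2(q)\cong\PSL_2(q)$ and is $2$-transitive. As $q^2\not\equiv3\pmod4$, the action on $\cD(\alpha)$ is $2$-homogeneous only if it is $2$-transitive. If $e=1$, it is $2$-transitive and $T=\PGU_3(q)$. If $e=3$, then $T_{\alpha\beta}$ has three orbits on $\cD(\alpha)\setminus\{\beta\}$, namely the cosets of the cubes in $\FF_{q^2}^\times$. The group $\PGU_3(q)/T$ permutes them cyclically, and $\phi$ interchanges two of them, since the characteristic is $2$ modulo $3$. So $\PGamU_3(q)/T$ induces $\Sy_3$ with kernel $\langle\phi^2\rangle$, and we need the image of $G$ to contain $\A_3$. For either value of $e$, therefore, local $2$-homogeneity and local $2$-transitivity are both equivalent to $\PGU_3(q)\le G\langle\phi^2\rangle$.
\end{example}

\begin{example}\label{ex:sp}
Fix a symplectic form on $V=\FF_2^{2m}$, $m\ge2$. For $\eps=\pm1$, let $\Omega^\eps$ be the set of quadratic forms of type $\eps$ that polarize to it, and let $\gamma$ be the zero set of one of them. The translates of $\gamma$ are the blocks of the symmetric design $\sS^\eps(2m)$ of \cite{K75}, which has
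\[k=2^{2m-1}+\eps2^{m-1},\qquad\lambda=2^{2m-2}+\eps2^{m-1}.\]
The blocks $\gamma+x$ $(x\in\gamma)$ through $0$ are the zero sets of the members of $\Omega^\eps$.

Let $H\le\Symp_{2m}(2)$ and $G=V{:}H$. Since $V$ is regular on blocks, taking linear parts is an isomorphism $G_\gamma\to H$. If $g\in G_\gamma$ has linear part $h$, then $(\gamma+x)^h=\gamma+x^g$. So both local actions are isomorphic to the action of $H$ on $\Omega^\eps$. This is $2$-transitive in the following cases:
\begin{itemize}
\item[(a)] $H=\Symp_{2m}(2)$ or $H=\Symp_4(2)'\cong\A_6$, with either sign;
\item[(b)] $(m,\eps)=(2,-1)$ and $H=\PSL_2(5)$ or $\PGL_2(5)$, acting naturally inside $\Symp_4(2)=\mathrm{Sym}(\Omega^-)\cong\Sy_6$;
\item[(c)] $(m,\eps)=(3,-1)$ and $H=\Gtwo(2)'\cong\PSU_3(3)$, $\Gtwo(2)$ or $\SigL_2(8)$.
\end{itemize}
Only (c) needs comment. The only non-trivial action of $\PSU_3(3)$ on $28$ points is the $2$-transitive one \cite{ATLAS}. In $\SL_2(8)=\Symp_2(8)$, the trace of an anisotropic quadratic form on $\FF_8^2$ has stabilizer $\GO_2^-(8)=\D_{18}$, of index $28$. Hence $\SigL_2(8)$ acts on $\Omega^-$ as $\Ree(3)$.
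\end{example}

\begin{example}\label{ex:spor}
The remaining rows of the tables arise as follows.

(a) In each column below, $T$ is $2$-transitive of degree $v$. Apart from point stabilizers, it has exactly one conjugacy class of subgroups $L$ of index $b$, and $L$ has the orbits shown \cite{ATLAS}.
\[\small
\begin{array}{c|cccccc}
T&\PSL_2(11)&\M_{11}&\A_7&\A_7&\M_{22}&\HS\\ \hline
v,\ b&11,\ 11&12,\ 22&15,\ 15&15,\ 35&22,\ 77&176,\ 176\\
L&\A_5&\A_6&\PSL_3(2)&(\A_4\times3){:}2&2^4{:}\A_6&\PSU_3(5){:}2\\
\text{orbits}&\mathbf5,\ \mathbf6&\mathbf6,\ \mathbf6&\mathbf7,\ \mathbf8&\mathbf3,\ 12&\mathbf6,\ 16&50,\ \mathbf{126}
\end{array}\]
The $T$-images of an orbit in bold form a flag-transitive design. For $\M_{11}$ the two orbits give the same design, as $\M_{10}$ interchanges them. For $\A_7<\PSL_4(2)$ the blocks are the planes, their complements, or the lines of $\PG(3,2)$. The design for $\M_{22}$ also admits $\M_{22}.2$.

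(b) A \emph{hyperoval} of $\PG(2,4)$ is a set of six points, no three collinear. The hyperovals form three $\PSL_3(4)$-orbits of length $56$, with stabilizer $\A_6$, and $\PGamL_3(4)/\PSL_3(4)\cong\Sy_3$ permutes these orbits faithfully \cite[Chapter~6]{DM}. So the orbits give three isomorphic designs, each with stabilizer $\PSL_3(4).2$ in $\PGamL_3(4)$.

The local actions of the simple groups in (a) and (b) are determined by their degrees $k$ and $r=bk/v$. They are $2$-transitive actions of $\Sy_3$, $\A_5$, $\A_6$, $\PSL_3(2)$, $\PSL_2(11)$, $\PSL_3(4)$, $\PSU_3(5){:}2$ and $\ASL_2(4)$. This gives the flag stabilizers in the tables.

(c) On $\AG_3(4,2)$, the group $2^4{:}\A_7$ has local actions $\A_7$ of degree $15$ and $\AGL_3(2)$ of degree $8$. On $\AG_1(2,4)$, the group $\AGamL_1(16)$ has local actions $5{:}4$ and $\Sy_4$. All four are $2$-transitive.

(d) The group $7{:}3$ is regular on the flags of $\PG(2,2)$, with local actions of order $3$. The images of $\{\infty,1,2,4\}$ under $\PSL_2(7)$ are its seven translates and their complements. These are the supports of the words of weight $4$ in the extended Hamming code, so they form $\AG_2(3,2)$. On this design, both $\PSL_2(7)$ and $\AGamL_1(8)$ have local actions $7{:}3$ and $\A_4$. These three pairs are locally $2$-homogeneous but not locally $2$-transitive.
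\end{example}

\section{The affine case}\label{sec:aff}

\begin{hypothesis}\label{hA}
The design $\cD$ is $G$-locally $2$-homogeneous, $G=V{:}G_0$ is of type {\bf(A)} on $\cP=V=\FF_p^f$, and $\beta$ is a block through $0$.
\end{hypothesis}

We assume this throughout the section, and prove the following.

\begin{proposition}\label{pA}
Under Hypothesis~\ref{hA}, the pair $(\cD,G)$ is as in {\bf(1.2)}, {\bf(1.3)} or a row of Tables~\ref{t1}--\ref{t3}.
\end{proposition}

\begin{lemma}\label{l:dich}
Either $\beta$ is a subgroup of $V$, or $k=r$, the group $V$ is regular on $\cB$, and $G_0$ is faithful on $\cD(0)$.
\end{lemma}

\begin{proof}
As $G_{0\beta}$ is maximal in $G_0$, the group $VG_\beta$ equals $VG_{0\beta}$ or $G$. In the first case $G_\beta=G_{0\beta}V_\beta$, so $\beta=0^{G_\beta}=V_\beta$. In the second case $V$ is transitive on $\cB$. Fisher's inequality then shows that $V$ is regular on $\cB$ and that $k=r$. An element of $G_0$ fixing both $\beta$ and $\beta-x$ must now fix $x$. So the kernel of $G_0$ on $\cD(0)$ fixes $\beta$ pointwise. This kernel is trivial, because every vector is a difference of two elements of $\beta$.
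\end{proof}

\subsection{The one-dimensional groups}

\begin{lemma}\label{l:one}
If $G_0\le\GamL_1(v)$, then $(\cD,G)$ is one of
\[(\PG(2,2),\,7{:}3),\qquad(\AG_2(3,2),\,\AGamL_1(8)),\qquad(\AG_1(2,4),\,\AGamL_1(16)).\]
\end{lemma}

\begin{proof}
If $r=3$, then \eqref{e1} gives $(v,k,\lambda)=(7,3,1)$. So $\cD=\PG(2,2)$, and $G$ is the Sylow normalizer $7{:}3$ in $\PSL_3(2)$.

Let $r\ge4$, so that $G_0^{\cD(0)}$ is not cyclic. Put $C=G_0\cap\GL_1(v)$. Both $C$ and $G_0/C$ are cyclic, and $|G_0/C|$ divides $f$. By Lemma~\ref{l:nor}, $C$ induces a regular group on $\cD(0)$, and $r$ is a prime dividing $v-1$. A point stabilizer in $G_0^{\cD(0)}$ thus has order dividing $f$. Hence either $r-1\mid f$, or $r\equiv3\pmod 4$ and $\frac{r-1}2\mid f$. For $r\ge13$ this gives $2^f>r^2$, contrary to \eqref{e2}. For $r=5,7,11$, the exponent $f$ is a multiple of $4,3,5$, respectively. The conditions $v<r^2$ and $r\mid v-1$ leave only $(v,r)=(8,7)$ and $(16,5)$. In both cases $k=4$ by \eqref{e1}, so the blocks through $0$ are subgroups by Lemma~\ref{l:dich}.

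If $v=8$, these blocks are all seven subgroups of order $4$, and $\binom72=21$ divides $|G_0|$. So $G_0=\GamL_1(8)$. If $v=16$, then $G$ and $G_0^{\cD(0)}$ are $2$-transitive, so $15$ and $20$ divide $|G_0|$, and $G_0=\GamL_1(16)$. Its normal subgroup $\FF_4^\times$ fixes the five blocks through $0$, which are therefore the five $\FF_4$-lines.
\end{proof}

\subsection{The other affine groups}

\begin{lemma}\label{l:red}
If $G$ is not of type {\rm(A1)}, then it is of type {\rm(A2)} and one of the following holds:
\begin{itemize}
\item[(a)] $S=\SL_d(q)$ or $S=\A_7<\SL_4(2)$, and $S_\beta$ is the stabilizer in $S$ of a subspace $U$ of dimension or codimension $1$;
\item[(b)] $v=2^{2m}$ and $r=2^{2m-1}+\eps2^{m-1}$, with $m\ge2$ and $\eps=\pm1$, and either $S=\Symp_{2m}(2)'$ or $(S,r)$ is $(\SL_2(4),6)$, $(\SL_2(8),28)$ or $(\Gtwo(2)',28)$.
\end{itemize}
\end{lemma}

\begin{proof}
A $2$-homogeneous action of a subgroup of $\Sy_4$ or $\Sy_5$ has degree at most $4$ or $6$, respectively. In (A3), Lemma~\ref{l:nor}(1) applied to the scalars in $G_0$ therefore gives $r<q$, contrary to \eqref{e2}. In (A4) we have $r\ge10$, so $E$ is transitive on $\cD(0)$. By Lemma~\ref{l:nor}(2), $E'$ acts trivially and $r=16$. Then $k\in\{3,9\}$ by Lemma~\ref{l:dich}, whereas \eqref{e1} gives $k=5\lambda+1$.

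So (A2) holds, and $S$ is transitive on $\cD(0)$ by Lemma~\ref{l:nor}(1). We have $S\ne\SL_2(2)$ since $v\ge6$. If $S=\SL_2(3)$, then $r=4$ by \eqref{e2} and Lemma~\ref{l:nor}(3), so $|S_\beta|=6$ and (a) holds. Otherwise $S$ is quasisimple. Its image in the primitive group $G_0^{\cD(0)}$ is a non-abelian normal subgroup and so has trivial centre. Thus $G_0^{\cD(0)}$ is of type {\bf(B)}, with socle $S/Z(S)$. By Theorem~\ref{list}, the triples $(S,v,r)$ not covered by (a) or (b) are
\begin{gather*}
(\SL_2(q),q^2,q)\ \text{ for } q=5,7,11,\qquad(\SL_2(9),81,6),\qquad(\SL_2(13),729,14),\\
(\SL_3(2),8,8),\qquad(\SL_4(2),16,8),\qquad(\A_7,16,7).
\end{gather*}
In the first line $v\ge r^2$, and in the second $\gcd(r,v-1)=1$. Both contradict \eqref{e2}.
\end{proof}

\begin{lemma}\label{l:sub}
In case {\rm(a)} of Lemma~\ref{l:red}, either {\bf(1.3)} holds, or $\cD=\AG_3(4,2)$ and $G=2^4{:}\A_7$.
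\end{lemma}

\begin{proof}
The orbits of $S_\beta$ are $\{0\}$, $U\setminus\{0\}$ and $V\setminus U$; for $\A_7$, see Example~\ref{ex:spor}(a). So either $\beta=U$ or $V\setminus\beta=U\setminus\{0\}$. In the second case $|U|\ge4$ by \eqref{e1}, so $U$ is the affine span of $V\setminus\beta$. Then $G_\beta$ fixes $U\cap\beta=\{0\}$, contrary to flag-transitivity. Hence $\beta=U$. The group $S$ is transitive on the subspaces of this dimension, and $k\ge3$, so the result follows.
\end{proof}

\begin{lemma}\label{l:quad}
In case {\rm(b)} of Lemma~\ref{l:red}, we have $\cD\cong\sS^\eps(2m)$, and $G_0$ is one of the groups in Example~\ref{ex:sp}{\rm(a)--(c)}.
\end{lemma}

\begin{proof}
Here \eqref{e1} reads $\lambda(2^m-\eps)=2^{m-1}(k-1)$. Suppose that $k=2^i$, where $0<i<2m$. The order of $2$ is $2m$ modulo $2^m+1$ and $m$ modulo $2^m-1$. So $\eps=1$, $k=2^m$ and $\lambda=2^{m-1}$. But then $0<(k-1)(\lambda-1)<r-1$, contrary to \eqref{e3}. Hence the second alternative of Lemma~\ref{l:dich} holds, and $\cD$ has the parameters of $\sS^\eps(2m)$.

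Suppose that $r=6$. As $\lambda=2$, every non-zero vector is the sum of exactly one $2$-subset of $\beta$. So $\beta$ consists of $0$, a basis $e_1,\dots,e_4$, and a vector that is not a sum of two or three of the $e_i$. That vector is $e_1+\dots+e_4$. The same argument applies to $\sS^-(4)$, so after a change of basis $\cD=\sS^-(4)$. Now $G_0$ permutes the six forms in $\Omega^-$, and so is a $2$-transitive subgroup of $\Symp_4(2)\cong\Sy_6$. Thus it is $\PSL_2(5)$, $\PGL_2(5)$, $\A_6$ or $\Sy_6$.

Suppose that $r>6$. If $S=\SL_2(8)$, then faithfulness gives $G_0\cong\Ree(3)$. So $G_0/S$ is a Sylow $3$-subgroup of $\GamL_2(8)/S\cong7{:}3$, and we may take $G_0=\SigL_2(8)$. Together with (A2), this shows that $G_0$ is always one of the groups in Example~\ref{ex:sp}(a) or (c). Hence $G$ is also locally $2$-transitive on $\sS^\eps(2m)$.

Each of these groups $G_0$ has just one $2$-transitive action of degree $r$, the stabilizer being $\GO^\eps_{2m}(2)$ or the normalizer of a Sylow $3$-subgroup. Therefore $G_{0\beta}=G_{0\gamma}$ for some block $\gamma$ of $\sS^\eps(2m)$ through $0$. This group is transitive on $\gamma\setminus\{0\}$, so either $\beta=\gamma$ or $\beta\cap\gamma=\{0\}$. In the second case choose $g\in G_\beta$ moving $0$. Then $\beta\cap\gamma^g=\{0^g\}$. So $\gamma$ and $\gamma^g$ are distinct blocks of a symmetric design, and they share $\lambda$ points. As $(m,\eps)\ne(2,-1)$, we obtain the contradiction
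\[v\ge|\beta\cup\gamma\cup\gamma^g|\ge3k-\lambda-2=v+2^m(2^{m-2}+\eps)-2>v.\]
Thus $\beta=\gamma$ and $\cD=\sS^\eps(2m)$.
\end{proof}

Lemmas \ref{l:one}--\ref{l:quad} prove Proposition~\ref{pA}.

\section{The almost simple case}\label{sec:as}

\begin{hypothesis}\label{hB}
The design $\cD$ is $G$-locally $2$-homogeneous, $G$ is of type {\bf(B)} on $\cP$ with socle $T$, and $(\alpha,\beta)$ is a flag.
\end{hypothesis}

We assume this in the next three lemmas, which together give the following.

\begin{proposition}\label{pB}
Under Hypothesis~\ref{hB}, the pair $(\cD,G)$ is as in {\bf(1.1)}, {\bf(1.4)}, {\bf(1.5)} or a row of Tables~\ref{t1}--\ref{t3}.
\end{proposition}

\begin{lemma}\label{l:psl}
Let $T=\PSL_d(q)$ act on the points of the projective space of $\FF_q^d$. Then {\bf(1.1)} or {\bf(1.4)} holds, or $\cD$ is the hyperoval design and $G=\PSL_3(4).\cO$, or $\cD=\AG_2(3,2)$ and $G=\PSL_2(7)$.
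\end{lemma}

\begin{proof}
Let $Q\le T$ be the group induced by the transvections with centre $\alpha$. It is abelian of order $q^{d-1}$, and its orbits on $\cP\setminus\{\alpha\}$ are the lines through $\alpha$ with $\alpha$ removed. It is a minimal normal subgroup of $G_\alpha$: if $d\ge3$ then $\SL_{d-1}(q)$ is transitive on $Q\setminus\{1\}$, and if $d=2$ we use that the squares generate $\FF_q$ additively.

Suppose that $Q$ fixes $\beta$. Then $\beta$ is a union of lines through $\alpha$. By flag-transitivity the same holds at every point of $\beta$, so $\beta$ is a subspace, of vector space dimension $i$, say. All $i$-spaces are then blocks. If $3\le i\le d-2$, two blocks can meet in dimension $i-1$ or in dimension $i-2>0$, contrary to Lemma~\ref{l:par}. So $i=2$ or $d-1$, and {\bf(1.1)} or {\bf(1.4)} holds.

By Lemma~\ref{l:nor}, we may now assume that $Q$ is regular on $\cD(\alpha)$. Then $r=q^{d-1}$, the group $T$ is flag-transitive, and $T_{\alpha\beta}$ is a complement to $Q$ in $T_\alpha$.

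\smallskip\noindent{\bf(a)} \emph{Let $d\ge3$.} As $Q$ fixes each of the $n=\frac{q^{d-1}-1}{q-1}$ lines through $\alpha$, the group $T_{\alpha\beta}$ is transitive on them. So they all contain the same number $h\ge1$ of points of $\beta\setminus\{\alpha\}$, and
\[v=1+qn,\qquad r=1+(q-1)n,\qquad k=1+hn,\qquad\lambda=hq^{d-2}.\]
Since $k\le r$, we have $h\le q-1$. If $h=q-1$, every line meeting $\beta$ has just one point outside $\beta$. Then $\cP\setminus\beta$ is a subspace with $n$ points, and $\cD=\overline{\PG(d-1,q)}$.

Let $h<q-1$. As $k\equiv h+1\not\equiv0\pmod q$, the number $\gcd(k,r)$ divides $h+1$. Also $\gcd(k,v)$ divides $qk-hv=q-h$. So $k\mid vr$ gives $k\mid(h+1)(q-h)$. But $(h+1)(q-h)<2hq<2k$, and hence
\[1+hn=k=(h+1)(q-h)<2hq.\]
The inequality forces $d=3$, and the equation then becomes $q=(h+1)^2$. Now \eqref{e3} says that $q-1=h(h+2)$ divides $h(hq-1)$, and so divides $h(h-1)$. Thus $h=1$, $q=4$, and $\beta$ is a hyperoval. Example~\ref{ex:spor}(b) determines $\cD$ and $G$.

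\smallskip\noindent{\bf(b)} \emph{Let $d=2$}, so that $q\ge4$, $r=q=v-1$ and $\lambda=k-1$. Take $\cP=\FF_q\cup\{\infty\}$ and $\alpha=\infty$. The complements to the normal Sylow subgroup $Q$ of $T_\alpha$ are conjugate, so we may assume that $T_{\alpha\beta}=\{x\mapsto a^2x: a\ne0\}$. Since $3\le k\le v-3$, it follows that $q$ is odd and that $\beta$ consists of $\infty$, one of the two square classes of $\FF_q^\times$, and possibly $0$. So $k=\frac{q+1}2$ or $\frac{q+3}2$. In either case \eqref{e3} gives $q\equiv3\pmod4$, so $q\ge7$. The second value of $k$ is then odd and at least $5$, and so cannot divide $vr=(2k-2)(2k-3)$, which is $6$ modulo $k$.

Hence $k=\frac{q+1}2$ is even and $T_{\alpha\beta}$ is regular on $\beta\setminus\{\infty\}$. Thus $T_\beta$ is sharply $2$-transitive on $\beta$, and so has an elementary abelian normal subgroup of order $k$. The Sylow $2$-subgroups of $T$ are dihedral, so $k=4$ and $q=7$. After applying $x\mapsto-x$ if necessary, $\beta=\{\infty,1,2,4\}$, and $\cD=\AG_2(3,2)$ by Example~\ref{ex:spor}(d). The set $-\beta$ is not a block, so $G\ne\PGL_2(7)$, and $G=T$.
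\end{proof}

\begin{lemma}\label{l:psu}
If $T=\PSU_3(q)$, then {\bf(1.5)} holds.
\end{lemma}

\begin{proof}
Let $Q$ and $e$ be as in Example~\ref{ex:uni}. By Lemma~\ref{l:nor}, $Q$ is transitive on $\cD(\alpha)$ and $Q'$ acts trivially on it. There are at least $(q^2-1)/3>q-1$ non-zero $e$-th powers in $\FF_{q^2}$, so they lie in no proper subfield. Thus $T_\alpha$ is irreducible on $Q/Q'$, and $r=q^2$.

Now \eqref{e1} gives $k=\lambda q+1$ and $\lambda<q$, while \eqref{e3} gives $q^2-1\mid\lambda(\lambda-1)$. So $\lambda=1$. The $Q'$-invariant set $\beta\setminus\{\alpha\}$ has size $q$ and is therefore a single $Q'$-orbit. Hence $\beta$ is a block of $U_H(q)$, and $\cD=U_H(q)$. The condition on $G$ was found in Example~\ref{ex:uni}.
\end{proof}

\begin{lemma}\label{l:rest}
Type {\rm(B2)} does not occur. In type {\rm(B3)}, the pair $(\cD,G)$ is one of those in Example~\ref{ex:spor}{\rm(a)}.
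\end{lemma}

\begin{proof}
If $T=\A_v$, every $k$-subset is a block. For the Suzuki and Ree groups, $G_\alpha$ is soluble and lies in a group of shape $q^{1+1}{:}(q-1){:}f$ or $q^{1+1+1}{:}(q-1){:}f$, where $q=2^f$ or $3^f$. Its chief factors have order at most $q$. So $r\le q$ by Lemma~\ref{l:nor}(3), contrary to $v<r^2$.

In (B3), $G_\alpha$ is almost simple and its socle has index at most $2$. As $r\ge3$, it acts faithfully on $\cD(\alpha)$, and $T$ is flag-transitive. We read off the possible values of $r$ from Theorem~\ref{list}.

The stabilizers $\GO^\pm_{2m}(2)$ in $\Symp_{2m}(2)$ and $\mathrm{McL}{:}2$ in $\Co_3$ have no faithful $2$-transitive action, except for $\GO_6^+(2)\cong\Sy_8$ with $(v,r)=(36,8)$. This violates \eqref{e2}, as does $(v,r)=(12,12)$ for $\M_{11}$ and $\M_{12}$.

If $T=\M_v$ with $v\in\{11,12,23,24\}$, the only action of $G_\alpha=\M_{v-1}$ that remains is its action on $\cP\setminus\{\alpha\}$. Then $G_{\alpha\beta}$ has orbits of lengths $1,1,v-2$ on $\cP$, contrary to $3\le k\le v-3$.

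The other cases are as follows.
\[\small
\begin{array}{cccccc}
\toprule
T&v&T_\alpha&r&k\text{ satisfying \eqref{e1}}&k\text{ also satisfying \eqref{e3}}\\
\midrule
\PSL_2(11)&11&\A_5&5&5&5\\
&&&6&6&6\\
\M_{11}&12&\PSL_2(11)&11&3,4,6&6\\
\A_7&15&\PSL_3(2)&7&3,5,7&3,7\\
&&&8&8&8\\
\M_{22}&22&\PSL_3(4)&21&3,6,7,11,14&6\\
\HS&176&\PSU_3(5){:}2&126&126&126\\
\bottomrule
\end{array}\]
In each surviving case $T_\beta$ has index $b=vr/k$ in $T$. It is not a point stabilizer, since it has the orbit $\beta$ with $3\le k\le v-3$. So $T_\beta$ is one of the groups $L$ of Example~\ref{ex:spor}(a), and $\beta$ is an orbit in bold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{l:par}, $G$ is $2$-homogeneous on $\cP$, so it is of type {\bf(A)} or {\bf(B)}. Propositions~\ref{pA} and~\ref{pB} show that $(\cD,G)$ is one of the listed pairs. By Section~\ref{sec:ex}, the pairs in {\bf(1)} are locally $2$-transitive, and hence point $2$-transitive by Lemma~\ref{l:par}. The same section shows that the pairs in {\bf(2)} are locally $2$-homogeneous but not locally $2$-transitive.
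\end{proof}

\noindent{\bf Remark.} The hypothesis on $G_\beta$ was used only in Lemma~\ref{l:par}, to show that $G$ is transitive and $2$-homogeneous on points. So Theorem~\ref{main} remains true if one assumes only that $G$ is $2$-homogeneous on $\cP$ and $G_\alpha$ is $2$-homogeneous on $\cD(\alpha)$.

\end{document}
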